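\documentclass[12pt,reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{cite}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{theorem}{Theorem}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\jb}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\begin{center}
{\large\bf Global solvability of the nonlinear Riemann-Hilbert problem and wave breaking for an Einstein-Weyl dispersionless system}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\bigskip
\textbf{Abstract:} The Riemann-Hilbert construction of solutions to $u_{xt}+\frac12u_{yy}+\frac12(u^2)_{xy}=0$ has so far assumed that a nonlinear vector problem is uniquely solvable. We settle this assumption for localized canonical data satisfying a monotonicity condition. The problem has a solution at every point of space-time. The solution is unique on a time interval $(T_-,T_+)$, and uniqueness fails at every time outside $[T_-,T_+]$. For every nontrivial datum both times are finite, and $u_y$ blows up at the exact rate $|T_\pm-t|^{-1}$ while $u$ stays bounded. We also obtain solutions of the hierarchy, long-time asymptotics with a uniform remainder, and the sharp lifespan for small data. The same method treats the dispersionless Kadomtsev-Petviashvili equation.

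\bigskip
\textit{\textbf{Keywords:}} nonlinear Riemann-Hilbert problem, integrable hierarchy, Hamiltonian vector field, long-time behaviour, wave breaking.

\section{\bf Introduction}

Three-dimensional Einstein-Weyl geometry is closely tied to dispersionless integrability \cite{DMT}. For several classes of second order equations, integrability amounts to the Einstein-Weyl property of the conformal structure defined by the symbol \cite{FK}. One such class has five normal forms \cite{FHZ}. They include the Boyer-Finley equation, the dKP (dispersionless Kadomtsev-Petviashvili) equation, and the equation studied here,
\begin{equation}\label{eq}
u_{xt}+\tfrac12u_{yy}+\tfrac12(u^2)_{xy}=0 .
\end{equation}
Its Lax pair consists of the vector fields
\begin{equation}\label{lax}
\begin{aligned}
L_1&=\partial_y-\lambda\partial_x+2u_x\lambda\partial_\lambda,\\
L_2&=\partial_t+(\tfrac12\lambda^2+u\lambda)\partial_x-(u_x\lambda+u_y+2uu_x)\lambda\partial_\lambda .
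\end{aligned}
\end{equation}

Solutions of such systems are encoded by nonlinear Riemann-Hilbert problems. Takasaki and Takebe developed this description for the dispersionless KP and Toda hierarchies \cite{TT}. Manakov and Santini made a problem on the real line the inverse step of a formal spectral transform \cite{MS06}, and derived from it, again formally, the long-time behaviour and the breaking of dKP waves \cite{MS08}. For \eqref{eq}, Yi, Lv, Tian and Xu \cite{YLTX} introduced the hierarchy, its tau function and the Riemann-Hilbert problem. Their Theorem 5.1 produces a solution of \eqref{eq} on the assumption that this problem and its linearization are uniquely solvable. Yi, Chen, Tian and Xu \cite{YCTX} keep the assumption, derive formal asymptotics near a parabola with remainder $o(t^{-1/2})$, and leave wave breaking open.

Rigorous results are fewer. The spectral transform has been justified for the Pavlov equation \cite{GSW,Wu}, whose inverse problem is scalar and whose small solutions do not break. For dKP, Grinevich and Santini \cite{GS} report a private communication of Wu on unique solvability under a small-norm assumption. Outside the Riemann-Hilbert approach, blow-up has been proved for a class of $x$-periodic dKP solutions \cite{Roz}, and Grava, Klein and Eggers \cite{GKE} have continued dKP solutions numerically past breaking.

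In this paper we remove the solvability assumption of \cite{YLTX,YCTX} and prove wave breaking. We work with the admissible data of Definition \ref{def:adm}. They depend on an arbitrary function of two variables, and the only bound on their size is that a certain surface has slope less than $1$. This constant is optimal in the sense of Proposition \ref{prop:sharp}. For every nontrivial admissible datum we prove the following (Theorems \ref{thm:asym} and \ref{thm:main}).
\begin{itemize}
\item The problem is solvable for all $(x,y,t)$. There are finite times $T_-<0<T_+$ such that uniqueness holds between them and fails at each time outside $[T_-,T_+]$.
\item The function $u$ is bounded, and $\inf u_y\sim-(T_+-t)^{-1}$ as $t\uparrow T_+$. No genericity condition is needed.
\item The long-time asymptotics holds with a remainder $O(|t|^{-1})$ uniformly on the plane, and its leading term is not identically zero.
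\item For data of size $\varepsilon$, $|T_\pm|=(\varepsilon K_\pm)^{-2}(1+O(\varepsilon))$ with explicit $K_\pm>0$.
\end{itemize}
Theorem \ref{thm:dkp} gives the same conclusions for dKP. These results concern the solutions generated by Riemann-Hilbert data. We do not treat the direct problem of finding the datum of a prescribed $u(x,y,0)$.

Several of our tools are borrowed. Equation \eqref{bishop} is Bishop's equation for holomorphic discs \cite{Bis}, and such discs were brought into Einstein-Weyl geometry by LeBrun and Mason \cite{LM}. A scalar equation of this kind is solved by contraction in \cite{GSW}; see \cite{Wol,WKS} for earlier work on nonlinear singular integral equations and transmission problems. Lemma \ref{lem:graph} is a form of Minty's parametrization \cite{Min}, and our uniqueness argument is a nonlinear version of the vanishing lemma \cite{Zhou}. The use of Liouville's theorem in Section 3 follows \cite{TT,MS08}. The implicit variable and the scaling in Section 4 come from \cite{MS08,YCTX}, and the lifespan formula has the form known for quasilinear wave equations \cite{Ali}.

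The remaining sections are arranged in the following way. Section 2 solves the Riemann-Hilbert problem with a polynomial normalization. Section 3 derives the hierarchy from it. Section 4 gives the long-time behaviour, Section 5 proves the main theorem, and Section 6 treats the dKP equation.

\section{\bf The nonlinear Riemann-Hilbert problem and its solvability}

In this section, we introduce the spectral data and solve the problem with a prescribed polynomial part. We write $\cS$ for the Schwartz class, $\|\cdot\|$ for the norm of $L^2(\R)$, and $\jb{\zeta}=(1+|\zeta|^2)^{1/2}$.

\begin{definition}
A monotone datum is a Lipschitz map $R:\C^2\to\C^2$ such that, for some $c>0$ and all $\zeta,\zeta'$,
\begin{equation}\label{mono}
R\big(\overline{R(\bar\zeta)}\big)=\zeta,\qquad
\Re\big[(R(\zeta)-R(\zeta'))\cdot\overline{(\zeta-\zeta')}\big]\ge c|\zeta-\zeta'|^2 .
\end{equation}
\end{definition}

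The first condition is the reality constraint of \cite{MS08,YLTX}. For a pair with $Z^-=\overline{Z^+}$, the jump relation $Z^+=R(Z^-)$ says that $Z^+$ lies on
\[
\Sigma=\{\zeta\in\C^2:\ \zeta=R(\bar\zeta)\}.
\]
Such solutions depend on $R$ only through $\Sigma$, and we do not require $R$ to be holomorphic.

\begin{lemma}\label{lem:graph}
For a monotone datum, $\Sigma=\{U+iF(U):U\in\R^2\}$, where $F:\R^2\to\R^2$ has Lipschitz constant $\kappa<1$. Every such $F$ arises from a monotone datum.
\end{lemma}

\begin{proof}
Let $U\in\R^2$. For small $\tau>0$ the map $\zeta\mapsto\zeta-\tau(\zeta+R(\zeta)-2U)$ is a contraction, so $\zeta+R(\zeta)=2U$ has exactly one solution. By the reality constraint $\overline{R(\zeta)}$ is also a solution, whence $R(\zeta)=\bar\zeta$. Thus $\bar\zeta=U+iF(U)$ is the only point of $\Sigma$ with real part $U$. For two such points, \eqref{mono} gives
\[
(1+c)|F(U)-F(U')|^2\le(1-c)|U-U'|^2 .
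\]
Conversely, $R(\zeta)=\zeta+2iF(\Re\zeta)$ satisfies \eqref{mono} with $c=1-\kappa$.
\end{proof}

\begin{definition}\label{def:adm}
A monotone datum is admissible if $F(\xi,\eta)=(f,g)$ belongs to $\cS$ and
\begin{equation}\label{can}
\xi\,\tr DF=f\,(1-\det DF).
\end{equation}
It is trivial if $F=0$.
\end{definition}

On $\Sigma$ we have $d\zeta_1\wedge d\zeta_2=\Delta\,d\xi\wedge d\eta$, where
\[
\Delta=\det(I+iDF)=1-\det DF+i\tr DF .
\]
So \eqref{can} says that $d\zeta_1\wedge d\zeta_2/\zeta_1$ is real on $\Sigma$. This is the canonical condition belonging to the Poisson bracket of \eqref{lax}. Since $\Re\Delta\ge1-\kappa^2$, the function $\theta=\arg\Delta\in(-\frac\pi2,\frac\pi2)$ belongs to $\cS$, and \eqref{can} gives
\begin{equation}\label{theta}
e^{-i\theta}\Delta\in\R,\qquad e^{-i\theta}(\xi+if)\in\R .
\end{equation}

There are many admissible data. For any real $h(r,\eta)\in\cS$, consider
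\begin{equation}\label{example}
\Sigma_\varepsilon=\big\{\big(re^{i\varepsilon h_\eta},\ \eta-i\varepsilon rh_r\big):(r,\eta)\in\R^2\big\}.
\end{equation}
With $z=\log|r|$, the form $d\zeta_1\wedge d\zeta_2/\zeta_1$ restricts to the real form $\big(1+\varepsilon^2(h_{z\eta}^2-h_{zz}h_{\eta\eta})\big)dz\wedge d\eta$. For small $\varepsilon$ the real part of \eqref{example} is a diffeomorphism differing from the identity by $O(\varepsilon^2)$ in $\cS$. Hence $\Sigma_\varepsilon$ belongs to an admissible datum with
\begin{equation}\label{Feps}
F=\varepsilon(\xi h_\eta,-\xi h_\xi)+O(\varepsilon^2)\quad\text{in }\cS .
\end{equation}

We use the Cauchy integral
\[
\cC[\rho](p)=\frac1\pi\int_\R\frac{\rho(p')}{p'-p}\,dp' .
\]
Its boundary values are $\cH\rho\pm i\rho$, where the Hilbert transform $\cH$ is an isometry of $L^2$ that commutes with differentiation. Recall that
\[
\sup|\cC[\rho]|\le C\|\rho\|_{W^{1,2}},\qquad \cC[\rho]'=\cC[\rho'],\qquad p\,\cC[\rho]=\cC[p\rho]-\frac1\pi\int\rho .
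\]
Therefore, for $\rho\in\cS$, $\cC[\rho]$ is smooth on each closed half-plane and has there the uniform expansion $-\frac1\pi\sum_{k\ge0}p^{-k-1}\int p'^k\rho\,dp'$. The expansion can be differentiated in $p$ and in any parameter on which $\rho\in\cS$ depends smoothly.

Let $P:\R\to\R^2$ be a polynomial of bounded degree whose coefficients depend smoothly on finitely many parameters. Assume that $\jb{p}\le C\jb{P(p)}$, locally uniformly in the parameters. Consider the problem
\begin{equation}\label{aux}
Z^+(p)=R(Z^-(p)),\quad p\in\R,\qquad Z^\pm-P\in\mathbf H^2_\pm,
\end{equation}
where $\mathbf H^2_\pm$ are the Hardy spaces of the half-planes $\pm\Im p>0$. Put
\[
m=\int_\R\jb{P}^{-4}dp,\qquad \|\varphi\|_*=\sup_{\zeta\in\R^2}\jb{\zeta}^5\big(|\varphi(\zeta)|+|D\varphi(\zeta)|\big).
\]

\begin{theorem}\label{thm:solv}
Let $R$ be a monotone datum with $F\in\cS$. Then \eqref{aux} has exactly one solution. It is $Z^\pm=P+\cC[F(U)]$, where $U=P+w$ and $w$ is the unique solution in $L^2(\R;\R^2)$ of
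\begin{equation}\label{bishop}
w=\cH F(P+w).
\end{equation}
The function $w$ is smooth in $p$ and the parameters. It is bounded in $p$ together with each of its derivatives, locally uniformly in the parameters.

Moreover, let $\partial$ be the derivative in $p$ or in one parameter, with $|\partial P|\le M\jb{P}$ on $\R$. For $\varphi\in\cS$ put $I_\varphi=\int\varphi(U)\,dp$. Then
\begin{align}
\|w\|&\le C\|F\|_*m^{1/2}, & \|\partial w\|&\le CM\|F\|_*m^{1/2},\label{estw}\\
|I_\varphi|&\le C\|\varphi\|_*m, & |\partial I_\varphi|&\le CM\|\varphi\|_*m,\label{estI}
\end{align}
where $C$ depends only on upper bounds for $(1-\kappa)^{-1}$ and $\|F\|_*$.
\end{theorem}

\begin{proof}
\emph{Uniqueness.} The two Hardy spaces are orthogonal in $L^2$. Two solutions therefore satisfy $\int(Z^+-\tilde Z^+)\cdot\overline{(Z^--\tilde Z^-)}\,dp=0$, and they coincide by \eqref{mono}.

\emph{Existence.} The right side of \eqref{bishop} is a contraction of $L^2$ with constant $\kappa$, and $\|F(P)\|\le\|F\|_*m^{1/2}$. The iterates $w_0=0$, $w_{k+1}=\cH F(P+w_k)$ converge to the unique solution, and $\|w_k\|\le(1-\kappa)^{-1}\|F\|_*m^{1/2}$. The boundary values of $P+\cC[F(U)]$ are $U\pm iF(U)$, so they solve \eqref{aux} by Lemma \ref{lem:graph}.

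\emph{One derivative.} The functions $\jb{\zeta}$ and $\jb{\zeta}^{-2}$ are $1$-Lipschitz. Hence, for every $v\in L^2$,
\begin{equation}\label{key}
\begin{aligned}
\|\jb{P+v}^{-2}\|&\le m^{1/2}+\|v\|,\\
\|\jb{P}DF(P+v)\|&\le\|F\|_*(m^{1/2}+2\|v\|).
\end{aligned}
\end{equation}
A fixed polynomial satisfies $|P'|\le M_0\jb{P}$ for some $M_0$. By induction $w_k\in W^{1,2}$ and
\[
\|w_{k+1}'\|\le\kappa\|w_k'\|+M_0\|F\|_*(m^{1/2}+2\|w_k\|).
\]
So $\|w_k'\|$ is bounded and $w\in W^{1,2}$.

\emph{Smoothness.} The space $W^{1,2}$ is an algebra, and $\|v\|_\infty^2\le\|v\|\|v'\|$. Each function $p^kD^lF(P+v)$ is bounded in $W^{1,2}$, locally uniformly in $v\in W^{1,2}$ and the parameters. By Taylor's formula, $F(P+v)\in W^{1,2}$ is a smooth function of $v$ and the parameters. For $\kappa<\kappa'<1$,
\[
\|(DF(U)v)'\|\le\kappa\|v'\|+\|(DF(U))'\|\,\|v\|_\infty\le\kappa'\|v'\|+C'\|v\| .
\]
Thus $v\mapsto\cH(DF(U)v)$ is a contraction for the norm $\|v'\|+\Lambda\|v\|$ with $\Lambda$ large. By the implicit function theorem and uniqueness in $L^2$, $w\in W^{1,2}$ depends smoothly on the parameters. We may include the translation $P(\cdot+\tau)$ among the parameters, and its solution is $w(\cdot+\tau)$. Hence all derivatives of $w$, including those in $p$, lie in $W^{1,2}\subset L^\infty$.

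\emph{Estimates.} Differentiation of \eqref{bishop} gives $(1-\kappa)\|\partial w\|\le M\|\jb{P}DF(U)\|$, and \eqref{key} yields \eqref{estw}. Finally,
\[
|I_\varphi|\le\|\varphi\|_*\|\jb{U}^{-2}\|^2,\qquad
|\partial I_\varphi|\le\|\varphi\|_*\int\jb{U}^{-5}\big(M\jb{U}+M|w|+|\partial w|\big)dp .
\]
Now \eqref{estI} follows from \eqref{key}, \eqref{estw} and the Cauchy-Schwarz inequality.
\end{proof}

In particular $\varphi(U)$ is a Schwartz function of $p$, smooth in the parameters, and $Z^\pm$ have differentiable expansions at infinity. We shall identify functions by means of the following lemma.

\begin{lemma}\label{lem:liou}
Let $V$ be holomorphic for $\Im p>0$ and continuous for $\Im p\ge0$.

{\rm(a)} If $V$ has polynomial growth and is real on $\R$, then it is a polynomial.

{\rm(b)} If $V$ is $\C^2$-valued, $V=O(1/p)$, and $\Im V=DF(U)\Re V$ on $\R$ with $\kappa<1$, then $V=0$.
\end{lemma}

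\begin{proof}
Part (a) follows from Schwarz reflection and Liouville's theorem. In (b), Cauchy's theorem gives $\int V\cdot V\,dp=0$, so $\|\Re V\|=\|\Im V\|\le\kappa\|\Re V\|$.
\end{proof}

For $P=(p,q_0)$, estimate \eqref{estw} shows that $w$ is bounded on the whole $(p,q_0)$-plane. The bound $\kappa<1$ cannot be replaced by a larger one.

\begin{proposition}\label{prop:sharp}
For every $\kappa_0>1$ there is $F\in C_c^\infty$, satisfying \eqref{can} and with Lipschitz constant at most $\kappa_0$, such that \eqref{bishop} with $P=(p,q_0)$ has no family of solutions that is bounded on $\R^2$ and smooth in the sense of Theorem \ref{thm:solv}.
\end{proposition}

\begin{proof}
Fix $\kappa_1\in(1,\kappa_0)$. Take a radial $h_0\in C_c^\infty$ whose radial derivative $k(\varrho)$ equals $\kappa_1\varrho$ near $0$ and satisfies $|k'|\le\kappa_1$. Its Hessian has norm at most $\kappa_1$ and equals $\kappa_1I$ at the origin. Use \eqref{example} with $\varepsilon=1/\ell$ and $h=h_0(r-\ell,\eta)$. For large $\ell$ this surface is a graph, and $F(\ell+\xi,\eta)\to(\partial_\eta h_0,-\partial_\xi h_0)$ in $C^1$ as $\ell\to\infty$. Fix $\ell$ so large that the Lipschitz constant is below $\kappa_0$ and $\Re\Delta$ changes sign. Since \eqref{theta} holds with $\theta=\arctan(f/\xi)\in C_c^\infty$, the function $\Delta$ has a zero.

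Suppose that the family exists, and put $Z=P+\cC[F(U)]$. On the real line,
\[
\det(Z_p,Z_{q_0})=\Delta(U)\det(U_p,U_{q_0}).
\]
So $e^{-\cC[\theta(U)]}\det(Z_p,Z_{q_0})$ is real there and tends to $1$ at infinity. By Lemma \ref{lem:liou}(a) it equals $1$, and $\Delta(U)$ never vanishes. But $U=(p,q_0)+w$ maps $\R^2$ onto $\R^2$ by Brouwer's theorem. This is a contradiction.
\end{proof}

The same construction with $\kappa_1<1$ gives admissible data with $\kappa$ arbitrarily close to $1$.

\section{\bf Lax formalism and hierarchy}

In this section, we show that an admissible datum generates solutions of the hierarchy. Fix $N\ge2$, put $c_n=(-1)^{n-1}/n$, and apply Theorem \ref{thm:solv} with
\[
P=\Big(p,\ q_0+\sum_{n=1}^Nc_nq_np^n\Big),\qquad q=(q_0,\dots,q_N)\in\R^{N+1}.
\]
Write $Z^+=(\Phi,\Psi)$ and define
\begin{equation}\label{ua}
u=-\frac1{2\pi}\int\theta(U)\,dp,\quad a=-\frac1\pi\int f(U)\,dp,\quad \lambda=p-2u,\quad \Gamma=\cC[\theta(U)].
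\end{equation}
Then $\Phi=p+a/p+O(p^{-2})$ and $\Gamma=2u/p+O(p^{-2})$. By \eqref{theta}, the function $\Phi e^{-\Gamma}=p-2u+O(1/p)$ is real on $\R$. Lemma \ref{lem:liou}(a) gives
\begin{equation}\label{factor}
\Phi=\lambda e^{\Gamma}.
\end{equation}

Let $(\ )_{\ge0}$ denote the polynomial part at infinity, which is the same in $p$ and in $\lambda$. The Hamiltonians and the bracket of \cite{YLTX} are
\[
H_n=\frac{c_n}{n}(\Phi^n)_{\ge0},\qquad \{A,B\}=\lambda(A_\lambda B_x-A_xB_\lambda).
\]
The polynomials $(\Phi^n)_{\ge0}$ are real and monic. Hence
\begin{equation}\label{times}
q_0+\sum_{n=1}^Nc_nq_np^n=x+\sum_{n=1}^Nc_nt_n(\Phi^n)_{\ge0}
\end{equation}
defines smooth real functions $x,t_1,\dots,t_N$ of $q$. We set $y=t_1$ and $t=t_2$.

\begin{theorem}\label{thm:form}
For all $q\in\R^{N+1}$ and $\Im p>0$,
\begin{equation}\label{form}
\frac{d\Phi}{\Phi}\wedge d\Psi=\frac{d\lambda}{\lambda}\wedge dx+\sum_{n=1}^NdH_n\wedge dt_n .
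\end{equation}
\end{theorem}

\begin{proof}
Call the two sides $\omega$ and $\omega_0$, and expand them in $dp\wedge dq_k$ and $dq_k\wedge dq_l$. By \eqref{factor}, $\lambda\omega=e^{-\Gamma}d\Phi\wedge d\Psi$. For real $p$ this equals $e^{-\Gamma}\Delta(U)\,dU_1\wedge dU_2$, which is real. So the coefficients of $\lambda\omega$ are polynomials in $p$, as are those of $\lambda\omega_0$.

By \eqref{times}, $\Psi=x+\sum c_nt_n\Phi^n+E$ with $E=O(1/p)$. Therefore
\[
\omega-\omega_0=d\Gamma\wedge dx+\sum_{n=1}^Nd\Big(\frac{c_n}{n}\Phi^n-H_n\Big)\wedge dt_n+\frac{d\Phi}{\Phi}\wedge dE .
\]
The functions $\Gamma$, $\frac{c_n}n\Phi^n-H_n$ and $E$ have expansions in negative powers of $p$. Hence the coefficients of $dp\wedge dq_k$ on the right are $O(p^{-2})$, and those of $dq_k\wedge dq_l$ are $O(p^{-1})$. It follows that $\beta=\lambda(\omega-\omega_0)$ is a form in $q$ alone. Since $\beta/\lambda$ is closed, the terms of $d(\beta/\lambda)$ containing $dp$ give $dp\wedge\beta=0$. Thus $\beta=0$.
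\end{proof}

\begin{proposition}\label{prop:lax}
On any open set where $q\mapsto(x,t_1,\dots,t_N)$ is a diffeomorphism, we have, in the variables $(\lambda,x,t_1,\dots,t_N)$,
\begin{gather*}
\{\Phi,\Psi\}=\Phi,\qquad \Phi_{t_n}=\{H_n,\Phi\},\qquad \Psi_{t_n}=\{H_n,\Psi\},\\
\partial_{t_n}H_k-\partial_{t_k}H_n+\{H_k,H_n\}=0 .
\end{gather*}
In particular $a_x=2u_y$, the function $u$ solves \eqref{eq}, and $L_1,L_2$ annihilate $\Phi$ and $\Psi$.
\end{proposition}

\begin{proof}
The coefficient of $d\lambda\wedge dx$ in \eqref{form} gives $\{\Phi,\Psi\}=\Phi$. Those of $d\lambda\wedge dt_n$ and $dx\wedge dt_n$ give
\[
\Phi_\lambda\Psi_{t_n}-\Psi_\lambda\Phi_{t_n}=\Phi\,\partial_\lambda H_n,\qquad
\Phi_x\Psi_{t_n}-\Psi_x\Phi_{t_n}=\Phi\,\partial_xH_n .
\]
Solving this linear system yields the Lax equations, and the coefficient of $dt_k\wedge dt_n$ then gives the last identity. For $H_1=\lambda+2u$ and $H_2=-\frac14(\lambda+2u)^2-\frac12a$ that identity reads
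\[
2u_t+2uu_y+\tfrac12a_y+\lambda(u_y-\tfrac12a_x)=0 .
\]
So $a_x=2u_y$, and elimination of $a$ gives \eqref{eq}. With $a_x=2u_y$, the fields $\partial_{t_n}-\{H_n,\cdot\}$ for $n=1,2$ are those in \eqref{lax}.
\end{proof}

From now on $N=2$. We write $\partial_k=\partial/\partial q_k$ and keep the subscripts $x,y,t$ for derivatives in the physical variables. Formula \eqref{times} becomes
\begin{equation}\label{unfold}
x=q_0+t\,a(q),\qquad y=q_1,\qquad t=q_2,
\end{equation}
and the Jacobian of this map is
\[
j=\partial_0x=1+t\,\partial_0a .
\]

\begin{remark}\label{rem:hier}
For $N>2$, the vector $(t_3,\dots,t_N)$ is obtained from $(q_3,\dots,q_N)$ by a unipotent triangular matrix depending on $q$. So the two vectors vanish together, and at such points the Jacobian of $q\mapsto(x,t_1,\dots,t_N)$ equals $j$. Near any point where $j\ne0$, $u$ therefore extends to a solution of the first $N$ flows, for every $N$.
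\end{remark}

Identity \eqref{form} also holds where $j=0$, and it determines how $j$ crosses zero. A related constraint for dKP was derived in \cite{GKE} on the assumption that a smooth unfolding exists.

\begin{lemma}\label{lem:cross}
At any point where $j=\partial_0j=\partial_1j=0$, we have $\partial_2j=-\dfrac1{2t}$.
\end{lemma}

\begin{proof}
The left side of \eqref{form} has exterior square zero. The right side is
\[
\lambda^{-1}(dp-2du)\wedge dx+dp\wedge dy-\tfrac12(p\,dp+da)\wedge dt .
\]
Square it, substitute $p=\lambda+2u$ and collect powers of $\lambda$. With $b=\frac12u^2+\frac14a$, this gives
\[
(2du\wedge dx+da\wedge dy)\wedge dt=0,\qquad du\wedge dx\wedge dy=db\wedge dx\wedge dt .
\]
In the coordinates $q$ these identities are
\begin{align}
2\,\partial_0u\,\partial_1x+\partial_0a&=2j\,\partial_1u,\label{I}\\
\partial_0u\,\partial_2x+\partial_0b\,\partial_1x&=j\,(\partial_2u+\partial_1b).\label{II}
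\end{align}
At the given point $t\neq0$, $\partial_0a=-1/t$ and $\partial_0^2a=0$. By \eqref{I}, $\partial_0u\,\partial_1x=1/(2t)$, so neither factor vanishes. Applying $\partial_0$ to \eqref{I} gives $\partial_0^2u=0$, and hence $\partial_0^2b=(\partial_0u)^2$. Applying $\partial_0$ to \eqref{II} now gives $\partial_0u\,\partial_2j+(\partial_0u)^2\partial_1x=0$, which is the claim.
\end{proof}

\section{\bf The long-time behaviour of the solutions}

In this section, we estimate $u(q)$ and $a(q)$ for large $|t|$ and show that their leading term cannot vanish identically. For $t\ne0$ put
\[
\sigma=\operatorname{sgn}t,\qquad \delta=|t|^{-1/2},\qquad \nu=\frac yt,\qquad
\chi=q_0+\frac{y^2}{2t}=x+\frac{y^2}{2t}-ta .
\]
The substitution $p=\nu+\delta s$ commutes with $\cH$ and turns $P$ into
\begin{equation}\label{scaled}
\hat P(s)=\big(\nu+\delta s,\ \chi-\tfrac12\sigma s^2\big).
\end{equation}
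Theorem \ref{thm:solv} applies to $\hat P$, in the variable $s$, for all $(\chi,\nu,\delta)\in\R^3$, including $\delta=0$. Denote the real part of the solution by $\hat U=\hat P+\hat w$. The functions
\[
A_\sigma(\chi,\nu,\delta)=-\frac1\pi\int f(\hat U)\,ds,\qquad
G_\sigma(\chi,\nu,\delta)=-\frac1{2\pi}\int\theta(\hat U)\,ds
\]
are smooth on $\R^3$, and
\begin{equation}\label{exact}
a=\delta A_\sigma,\qquad u=\delta G_\sigma,\qquad j=1+\sigma\delta^{-1}\partial_\chi A_\sigma .
\end{equation}
Put $G^0_\sigma(\chi,\nu)=G_\sigma(\chi,\nu,0)$.

\begin{theorem}\label{thm:asym}
For an admissible datum there is a constant $C$ such that $|A_\sigma|+|G_\sigma|\le C\jb{\chi}^{-1/2}$ and, for all $q\in\R^3$ with $t\neq0$,
\begin{equation}\label{asym}
\Big|u-\frac{G^0_\sigma(\chi,\nu)}{|t|^{1/2}}\Big|+\Big|a-\frac{2\nu\,G^0_\sigma(\chi,\nu)}{|t|^{1/2}}\Big|\le\frac C{|t|}.
\end{equation}
If the datum is nontrivial, then for each sign $\sigma$ the function $A_\sigma(\chi,\nu,0)=2\nu G_\sigma^0$ is not identically zero.
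\end{theorem}

\begin{proof}
Put $\tau=s^2/2$ and split the integral at $\tau=\jb{\chi}/2$. This gives
\begin{equation}\label{m}
m\le\sqrt2\int_0^\infty\jb{\chi-\sigma\tau}^{-4}\tau^{-1/2}d\tau\le C\jb{\chi}^{-1/2},
\end{equation}
and the first bound follows from \eqref{estI}. Next, $s^2/2\le|\chi|+|\hat P|\le\jb{\chi}\jb{\hat P}$. So for $\partial=\partial_\delta$ we can take $M=(2\jb{\chi})^{1/2}$. Then $Mm\le C$, and \eqref{estI} gives
\begin{equation}\label{ddelta}
\Big|\partial_\delta\int\varphi(\hat U)\,ds\Big|\le C\|\varphi\|_*\qquad\text{on }\R^3 .
\end{equation}

Now let $\delta=0$. The solution in the upper half-plane has the form
\[
Z=\hat P+(A,B)s^{-1}+O(s^{-2}),\qquad A=A_\sigma(\chi,\nu,0),
\]
and $\hat\Gamma=\cC[\theta(\hat U)]=2G^0_\sigma/s+O(s^{-2})$. By \eqref{theta}, the functions $e^{-\hat\Gamma}Z_1$ and $e^{-\hat\Gamma}\det(Z_\nu,Z_\chi)$ are real on $\R$. By Lemma \ref{lem:liou}(a) they equal their limits $\nu$ and $1$. The terms of order $1/s$ give
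\begin{equation}\label{AB}
A=2\nu G^0_\sigma,\qquad A_\nu+B_\chi=2G^0_\sigma .
\end{equation}
Together with \eqref{exact} and \eqref{ddelta}, the first identity proves \eqref{asym}.

Suppose that $A\equiv0$. By \eqref{AB} and continuity, $G^0_\sigma\equiv0$ and $B_\chi\equiv0$. Hence
\[
V=\sigma Z_s+sZ_\chi=(A_\chi,B_\chi)+O(1/s)=O(1/s).
\]
Differentiating $\Im Z=F(\Re Z)$ shows that $\Im V=DF(\hat U)\Re V$ on $\R$. So $V=0$ by Lemma \ref{lem:liou}(b). This means that $Z$ is constant along each real parabola $\chi-\sigma s^2/2=\mathrm{const}$, and in particular $Z$ is even in $s\in\R$. Then $\hat w$ and $F(\hat U)$ are both even. But $\hat w=\cH F(\hat U)$, and $\cH$ maps even functions to odd ones. Therefore $\hat w=0$ and $F(\hat P)=0$. Setting $s=0$ gives $F(\nu,\chi)=0$ for all $\nu,\chi$.
\end{proof}

\section{\bf The construction of solutions and their wave breaking}

In this section, we return to the physical variables and prove the main theorem. Given $(x,y,t)\in\R^3$, we seek real numbers $u,a$ and functions $\vec\pi^\pm(\lambda)$, holomorphic for $\pm\Im\lambda>0$ and continuous up to $\R$, such that
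\begin{equation}\label{RH}
\begin{aligned}
&\vec\pi^+(\lambda)=R(\vec\pi^-(\lambda))\quad(\lambda\in\R),\qquad \pi_1^+(0)=0,\\
&\pi_1^\pm=\lambda+2u+a\lambda^{-1}+o(\lambda^{-1}),\\
&\pi_2^\pm=x-ta+y(\lambda+2u)-\tfrac t2(\lambda+2u)^2+O(\lambda^{-1}).
\end{aligned}
\end{equation}

\begin{remark}
This is the problem of \cite[Theorem 5.1]{YLTX}, with the normalization in its corrected form \cite[(36), (37)]{YCTX} and with $a$ in place of $2\partial_x^{-1}u_y$. We have added the condition $\pi_1^+(0)=0$. Without it, a real translation of $\lambda$ would change $u$ and preserve all the other conditions.
\end{remark}

\begin{theorem}\label{thm:main}
For every nontrivial admissible datum there are finite times $T_-<0<T_+$ with the following properties.
\begin{enumerate}
\item[(i)] Problem \eqref{RH} has a solution for every $(x,y,t)\in\R^3$. It has exactly one if $T_-<t<T_+$. For every $t\notin[T_-,T_+]$ there are points $(x,y)$ at which it has at least three.
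\item[(ii)] On $\R^2\times(T_-,T_+)$, $u$ is a smooth solution of \eqref{eq}, and $L_1\vec\pi^\pm=L_2\vec\pi^\pm=0$. It extends locally to any finite number of flows of the hierarchy. It tends to $0$ as $x^2+y^2\to\infty$, and
\[
|u|\le C(1+|t|)^{-1/2},\qquad 2tu_y<1 .
\]
\item[(iii)] The wave breaks at both ends of the interval:
\[
\lim_{t\uparrow T_+}(T_+-t)\inf_{x,y}u_y=-1,\qquad \lim_{t\downarrow T_-}(t-T_-)\sup_{x,y}u_y=1 .
\]
\item[(iv)] For the data \eqref{example} with $h\ne0$, we have $|T_\pm|=(\varepsilon K_\pm)^{-2}(1+O(\varepsilon))$ as $\varepsilon\downarrow0$, where
\begin{equation}\label{K}
K_\sigma=\sup_{\chi,\nu}\ \frac{\sigma\nu}{\pi}\int_\R h_{\eta\eta}\big(\nu,\chi-\tfrac12\sigma s^2\big)\,ds\in(0,\infty).
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Step 1: reduction to a scalar equation.} In the variable $p=\lambda+2u$, a solution of \eqref{RH} solves \eqref{aux} with $q=(x-ta,y,t)$. By Theorem \ref{thm:solv} it is the solution of Section 3, so $a=a(q)$. By \eqref{factor}, the condition $\pi_1^+(0)=0$ forces $u=u(q)$. Conversely, every root $q_0$ of
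\begin{equation}\label{scalar}
q_0+t\,a(q_0,y,t)=x
\end{equation}
gives a solution of \eqref{RH}, and different roots give different values of $a$. Since $m\le\int\jb{p}^{-4}dp$, the functions $a$ and $u$ are bounded by \eqref{estI}. So \eqref{scalar} always has a root.

\emph{Step 2: the minimum of the Jacobian.} Let $(q_0,y)\to\infty$ with $t$ bounded. Along a subsequence the direction of $(q_0,y)$ converges, and then $|P(p)|\to\infty$ for all $p$ with at most one exception. By dominated convergence $m\to0$. Hence $u$, $a$ and $\partial_0a$ tend to $0$ by \eqref{estI}, and $j\to1$ locally uniformly in $t$. Therefore
\[
\mu(t)=\inf_{q_0,y}j(q_0,y,t)
\]
is continuous, and $\mu(0)=1$. For $t$ near a zero of $\mu$ the infimum is attained in a fixed compact set.

By Theorem \ref{thm:asym}, $A_\sigma(\chi,\nu,0)$ is not identically zero and tends to $0$ as $\chi\to\pm\infty$. So $\sigma\partial_\chi A_\sigma(\chi,\nu,0)<0$ at some point $(\chi,\nu)$. By \eqref{exact} and continuity in $\delta$, $\mu(t)\to-\infty$ as $t\to\pm\infty$. Thus $\mu$ has zeros of both signs.

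\emph{Step 3: there is only one zero of each sign.} Let $\mu(t_0)=0$, and for $t$ near $t_0$ let $z_t\in\R^2$ minimize $j(\cdot,t)$. Then
\[
j(z_t,t)-j(z_t,t_0)\le\mu(t)-\mu(t_0)\le j(z_{t_0},t)-j(z_{t_0},t_0).
\]
Every accumulation point of $z_t$ as $t\to t_0$ minimizes $j(\cdot,t_0)$, and Lemma \ref{lem:cross} applies at every such minimum. So both bounds equal $-(t-t_0)/(2t_0)+o(t-t_0)$, that is,
\begin{equation}\label{muprime}
\mu'(t_0)=-\frac1{2t_0}.
\end{equation}
Thus $\mu$ crosses each positive zero strictly downwards and each negative zero strictly upwards. It therefore has exactly one positive zero $T_+$ and one negative zero $T_-$. It is positive between them and negative outside $[T_-,T_+]$.

\emph{Step 4: proof of {\rm(i)--(iii)}.} If $\mu(t)>0$, the left side of \eqref{scalar} is strictly increasing in $q_0$. If $\mu(t)<0$, then for some $y$ it decreases on an interval, although it tends to $\pm\infty$ with $q_0$. In that case it takes some value at least three times. This proves (i).

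On $\R^2\times(T_-,T_+)$ the map \eqref{unfold} is a diffeomorphism, so Proposition \ref{prop:lax} and Remark \ref{rem:hier} apply. The equations for $\vec\pi^-$ follow by complex conjugation. The decay of $u$ in space follows from Step 2, since $x-q_0$ is bounded for fixed $t$. The decay in time follows from \eqref{exact} and Theorem \ref{thm:asym}. Moreover,
\[
u_y=\frac{a_x}2=\frac{\partial_0a}{2j}=\frac1{2t}\Big(1-\frac1j\Big)\qquad(t\neq0),
\]
which completes (ii). The same formula shows that $(1-1/\mu(t))/(2t)$ equals $\inf u_y$ for $t>0$ and $\sup u_y$ for $t<0$. With \eqref{muprime} this gives (iii).

\emph{Step 5: proof of {\rm(iv)}.} All error terms in this step are uniform in $(\chi,\nu,\delta)$. By \eqref{Feps}, \eqref{estw} and \eqref{m}, $\|\hat w\|+\|\partial_\chi\hat w\|=O(\varepsilon)$. Put $k=\xi h_{\eta\eta}$. Using \eqref{key} and \eqref{estI}, we get
\[
\partial_\chi A_\sigma=-\frac1\pi\int\big(f_\eta(\hat U)+Df(\hat U)\partial_\chi\hat w\big)ds
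=-\frac\varepsilon\pi\int k(\hat U)\,ds+O(\varepsilon^2).
\]
By \eqref{ddelta}, the last integral differs by $O(\delta)$ from its value at $\delta=0$. There, by \eqref{key},
\[
\Big|\int\big(k(\hat U)-k(\hat P)\big)ds\Big|\le\|\hat w\|\int_0^1\|Dk(\hat P+\tau\hat w)\|\,d\tau=O(\varepsilon).
\]
Substituting in \eqref{exact} and taking the infimum over $(\chi,\nu)$ gives
\[
\mu(t)=1-\varepsilon|t|^{1/2}K_\sigma+O\big(\varepsilon+\varepsilon^2|t|^{1/2}\big).
\]
The constant $K_\sigma$ is finite by \eqref{m}. If it is positive, setting $t=T_\sigma$ proves (iv).

Suppose that $K_\sigma\le0$. Then $k_1(\chi,\nu)=\nu\int h_\eta(\nu,\chi-\sigma s^2/2)\,ds$ is monotone in $\chi$. It tends to $0$ as $\chi\to\pm\infty$ by \eqref{m}, so it vanishes. In polar coordinates,
\[
0=\int k_1(\chi-\tfrac12\sigma r^2,\nu)\,dr=2\pi\nu\int_0^\infty h_\eta(\nu,\chi-\sigma\tau)\,d\tau=-2\pi\sigma\nu\,h(\nu,\chi).
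\]
This contradicts $h\neq0$.
\end{proof}

\begin{remark}
The functions $u(q)$ and $a(q)$ are smooth on all of $\R^3$. Hence \eqref{ua} and \eqref{unfold} continue the wave to all times as a multivalued solution, and \eqref{asym} holds on each branch. For a fixed nontrivial datum, the limit $t\to\infty$ necessarily refers to this continuation. For the data \eqref{example}, the constant in \eqref{asym} is $O(\varepsilon)$ by \eqref{ddelta}, so the formula also describes the classical solution for $1\ll t<T_+$.
\end{remark}

\section{\bf The corresponding result for the dKP equation}

In this section, we replace \eqref{can} by $\tr DF=0$. This holds for $F=(h_\eta,-h_\xi)$, where $h\in\cS$ is any real function whose Hessian has norm less than $1$. Consider the problem
\begin{equation}\label{RHkp}
\begin{gathered}
\vec\pi^+=R(\vec\pi^-),\qquad \pi_1^\pm=p+ap^{-1}+o(p^{-1}),\\
\pi_2^\pm=x-ta+yp-\tfrac t2p^2+O(p^{-1}),
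\end{gathered}
\end{equation}
with an unknown real number $a$. This is the problem of \cite{MS08}, up to the order of the components, the sign of $y$ and a factor $2$ in $t$.

\begin{theorem}\label{thm:dkp}
Let $R$ be a monotone datum with $0\ne F\in\cS$ and $\tr DF=0$. Then there are finite times $T_-<0<T_+$ for which Theorem \ref{thm:main}{\rm(i)} holds for \eqref{RHkp}. Between these times $a$ is a smooth bounded solution of
\begin{equation}\label{dkp}
(2a_t+aa_x)_x+a_{yy}=0 .
\end{equation}
Part {\rm(iii)} holds with $a_x/2$ in place of $u_y$. Part {\rm(iv)} holds for $F=\varepsilon(h_\eta,-h_\xi)$, with $\sigma/\pi$ in place of $\sigma\nu/\pi$ in \eqref{K}. Finally, $a=|t|^{-1/2}A_\sigma(\chi,\nu,0)+O(|t|^{-1})$ uniformly.
\end{theorem}

\begin{proof}
Condition \eqref{can} entered the arguments concerning $a$ and $j$ in three places: the differential equation, Lemma \ref{lem:cross}, and the implication $A\equiv0\Rightarrow B_\chi\equiv0$. Now $\theta=0$, so the second identity in \eqref{AB} reads $A_\nu+B_\chi=0$, and the implication still holds.

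Since $\Delta$ is real, $d\Phi\wedge d\Psi$ has polynomial coefficients. Write $\Phi=p+a/p+a_2/p^2+\cdots$ and $\Psi=x+y\Phi-\frac t2\Phi^2+E$. The coefficients of $d\Phi\wedge dE$ are $O(1/p)$, so taking polynomial parts gives
\[
d\Phi\wedge d\Psi=dp\wedge dx+d(\tfrac12p^2+a)\wedge dy-d(\tfrac16p^3+\tfrac12ap+\tfrac12a_2)\wedge dt .
\]
Its exterior square vanishes, that is,
\begin{gather*}
(da\wedge dx+da_2\wedge dy)\wedge dt=0,\\
2\,da\wedge dx\wedge dy+a\,da\wedge dy\wedge dt=da_2\wedge dx\wedge dt .
\end{gather*}
Where $j\neq0$, these identities say that $(a_2)_x=a_y$ and $2a_t+aa_x+(a_2)_y=0$, which gives \eqref{dkp}. In the coordinates $q$ they give, on all of $\R^3$,
\[
\partial_0a_2=\partial_1a,\qquad 2\partial_2a-a\,\partial_0a+j\,\partial_1a_2-t(\partial_1a)^2=0 .
\]
At a point where $j=\partial_0j=\partial_1j=0$ we have $\partial_0a=-1/t$ and $\partial_0^2a=\partial_0\partial_1a=0$. Applying $\partial_0$ to the last equation gives $2\partial_0\partial_2a=t^{-2}$. Hence $\partial_2j=\partial_0a+t\,\partial_0\partial_2a=-1/(2t)$, as in Lemma \ref{lem:cross}. The proofs of Theorems \ref{thm:asym} and \ref{thm:main} now apply, with the factors $\xi$ and $\nu$ omitted from $k$ and $k_1$ in Step 5.
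\end{proof}

\end{document}
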